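\documentclass{article}
\usepackage{times}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Balanced Allocations: The Heavily Loaded Case via Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, for any number of balls, the maximum load of the $d$-choice process exceeds the average load by at most $\log_d\ln n+O(1)$ in expectation, with an exponential tail. Such a bound was first obtained by Berenbrink et al.\ \cite{BCSV06}. Talwar and Wieder \cite{TW14} simplified their proof at the price of an additive $O(\log\log\log n)$. Our proof avoids this loss and is simpler still: it is self-contained, has no case analysis, and its only tail bound is Markov's inequality. A separate, short extension recovers the polynomially small failure probability of \cite{BCSV06}.
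\end{abstract}

\section{Some History}

The Greedy$[d]$ process puts $m$ balls, one at a time, into $n$ initially empty bins. Each ball looks at $d$ independent uniform bins and joins one with the smallest load. Thus, for every $i$, it joins one of the $i$ currently heaviest bins with probability $(i/n)^d$.\footnote{The rule for breaking ties does not affect the evolution of the multiset of loads, so we fix any rule for ranking bins of equal load.} Following \cite{TW14}, we take this as the definition and allow any real $d>1$. The quantity of interest is the \emph{gap} $G$, the final maximum load minus $m/n$. With a single choice per ball the gap grows without bound as $m$ increases.

For $m=n$, Azar et al.\ \cite{ABKU99} proved that $G=\log_d\ln n+O(1)$ with high probability (see also Karp et al.\ \cite{KLM96}). Their method is \emph{layered induction}: if few bins reach one level, then far fewer reach the next. Berenbrink et al.\ \cite{BCSV06} extended the upper bound to all $m$, with failure probability $n^{-c}$, using a mixing time estimate and an intricate, computer-assisted induction. The simplest proof known to us is that of Talwar and Wieder \cite{TW14}. It starts from the exponential potential bound of Peres, Talwar and Wieder \cite{PTW15}, whose proof is a long case analysis. A layered induction with Chernoff bounds then turns a gap of $L$ into a gap of $\log_d\ln n+O(\log L)$ after $nL$ more balls. This step is applied twice, and small $m$ is handled by majorization. The result is a bound of $\log_d\ln n+O(\log\log\log n)$, both in expectation and with probability $1-(\log\log n)^{-c}$. Los and Sauerwald later sharpened and generalized the potential bound \cite{LS23}. They also obtained $O(\log\log n)$ bounds for more general processes from a hierarchy of super-exponential potentials \cite{LS22q,LS22n}.

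Here we show that, for all $m$ and all $y\ge0$,
\[
\Pr[G\ge\log_d\ln n+y]\le Ce^{-ay},
\]
where $a,C>0$ depend only on $d$. This implies both bounds of \cite{TW14}. The plan is theirs: an exponential potential supplies the base of a layered induction. We change how each half is carried out. First, we multiply the two one-sided potentials of \cite{PTW15} instead of adding them, which removes the case analysis. Second, we count each ball with a score that grows exponentially with its age. One induction then covers the entire history of the process, and first moments suffice for every step. We have not seen either device used for this problem. The whole proof consists of Section~\ref{sec:proof} and Appendix~\ref{sec:potential}.

\section{The Proof}\label{sec:proof}

Fix $n\ge3$ and $m$, and number the balls $0,\dots,m-1$. \emph{Time $t$} is the moment when $t$ balls have been placed and ball $t$ is next. Let $\F_t$ be the history up to time $t$, let $x_i(t)$ be the load of bin $i$, and let $\nu_k(t)$ be the fraction of bins with load at least $k$. The \emph{height} $h_t$ of ball $t$ is the load of its bin just after it is placed. By the definition of the process,
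\begin{equation}\label{eq:rule}
\Pr[h_t>k\mid\F_t]=\nu_k(t)^d .
\end{equation}
For $\lambda>1$ consider the potential
\[
\Phi_t=\frac1{n^2}\sum_{i,j}\lambda^{x_i(t)-x_j(t)}
=\Big(\frac1n\sum_i\lambda^{x_i(t)}\Big)\Big(\frac1n\sum_j\lambda^{-x_j(t)}\Big).
\]
The first factor is at least $\nu_k(t)\lambda^k$. By convexity the second is at least $\lambda^{-t/n}$. Hence
\begin{equation}\label{eq:nu}
\nu_k(t)\le\lambda^{t/n-k}\,\Phi_t .
\end{equation}
The following variant of the potential bound of \cite{PTW15} is proved from scratch in Appendix~\ref{sec:potential}.

\begin{theorem}\label{thm:potential}
There is a $\delta\in(0,1)$, depending only on $d$, such that whenever $\lambda=1+\e$ with $0<\e\le\delta/d$,
\[
\Ex[\Phi_{t+1}-2\mid\F_t]\le\Big(1-\frac{\e\delta}{n}\Big)(\Phi_t-2).
\]
Since $\Phi_0=1$, it follows that $\Ex[\Phi_t]\le2$ for all $t$.
\end{theorem}

We call such a $\lambda$ \emph{admissible}. In this section we take $\lambda=1+\delta/d$.

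By \eqref{eq:rule}, about $\sum_t\nu_k(t)^d$ balls land above level $k$. The classical induction bounds every term of this sum by the last one, which is too wasteful when $m\gg n$. Early terms should be much smaller, because level $k$ was then far above the average. To make the induction remember this, we give ball $t$ the \emph{score} $w_t$ and let $Z_k$ be the normalized total score above level $k$:
\[
w_t=\lambda^{(m-t)/(dn)},\qquad Z_k=\frac1n\sum_{t<m}w_t\,\ind\{h_t>k\}.
\]
Every score exceeds $1$, and older balls have larger scores. Moreover,
\begin{equation}\label{eq:A}
\frac1n\sum_{t<m}w_t^{1-d}\le\int_0^\infty\lambda^{-s(d-1)/d}\,\mathrm{d}s=\frac{d}{(d-1)\ln\lambda}=:A,
\end{equation}
whatever $m$ and $n$ are. The next lemma gives both the base and the step of the induction.

\begin{lemma}\label{lem:step}
For every integer $k\ge0$ and every $z>0$,
\[
\text{\rm(a)}\quad\Ex[Z_k]\le2A\lambda^{m/n-k},\qquad\qquad
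\text{\rm(b)}\quad\Ex\big[Z_{k+1}\,\ind\{Z_k\le z\}\big]\le Az^d .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{eq:rule}, \eqref{eq:nu} and Theorem~\ref{thm:potential},
\[
\Pr[h_t>k]\le\Ex[\nu_k(t)]\le2\lambda^{t/n-k}=2\lambda^{m/n-k}w_t^{-d}.
\]
Multiply by $w_t/n$, sum over $t$, and use \eqref{eq:A}.

(b) A bin with load at least $k+1$ at time $t$ contains a ball of height $k+1$ that is older than ball $t$. That ball has score at least $w_t$, so $Z_k\ge w_t\,\nu_{k+1}(t)$. Since $\nu_{k+1}(t)$ is determined by $\F_t$, \eqref{eq:rule} gives
\[
\Pr[h_t>k+1,\ Z_k\le z]\le\Pr[h_t>k+1,\ \nu_{k+1}(t)\le z/w_t]\le z^dw_t^{-d}.
\]
Again multiply by $w_t/n$, sum over $t$, and use \eqref{eq:A}.
\end{proof}

It remains to apply Markov's inequality at each level. The thresholds decay doubly exponentially, which leaves room to make the failure probabilities summable.

\begin{theorem}\label{thm:main}
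For every $d>1$ there are $a,C>0$ such that for all $n\ge3$, all $m$ and all $y\ge0$,
\[
\Pr[G\ge\log_d\ln n+y]\le Ce^{-ay}.
\]
\end{theorem}

\begin{proof}
Let $\ell\ge0$ be an integer, and put
\[
k=\lceil m/n\rceil+\ell,\qquad J=\lceil\log_d\ln n\rceil,\qquad\theta=\lambda^{-\ell/d},\qquad z_j=\theta\,2^{-j}e^{-d^j}.
\]
If $G\ge\log_d\ln n+\ell+2$, then some ball has height above $k+J$, and so $Z_{k+J}>1/n\ge z_J$. Consider the first $j$ with $Z_{k+j}>z_j$. By Markov's inequality and Lemma~\ref{lem:step},
\begin{align*}
\Pr[Z_{k+J}>z_J]
&\le\Pr[Z_k>z_0]+\sum_{j=0}^{J-1}\Pr[Z_{k+j+1}>z_{j+1},\ Z_{k+j}\le z_j]\\
&\le\frac{2A\theta^d}{z_0}+\sum_{j=0}^{J-1}\frac{Az_j^d}{z_{j+1}}
\;=\;2A\,\theta^{d-1}\Big(e+\sum_{j=0}^{J-1}2^{-(d-1)j}\Big).
\end{align*}
The geometric sum is bounded in terms of $d$, and $\theta^{d-1}=e^{-a\ell}$ for $a=(1-1/d)\ln\lambda$. This proves the claim for $y=\ell+2$. Enlarging $C$ covers all other $y\ge0$.
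\end{proof}

Integrating the tail, and separately taking $y=(\ln C+c\ln\ln\ln n)/a$, gives the two bounds of \cite{TW14}, the first in a sharper form.

\begin{corollary}
For all $m$ we have $\Ex[G]\le\log_d\ln n+O(1)$. For every fixed $c>0$, the gap is at most $\log_d\ln n+O(\log\log\log n)$ with probability at least $1-(\ln\ln n)^{-c}$.
\end{corollary}

\section{Extensions}

The main theorem does not depend on this section, which strengthens it in two directions.

\subsection{Polynomially Small Tails}

We now recover the upper bound of \cite{BCSV06} in full. Constants in this subsection may depend on $c$ and $d$.

\begin{theorem}\label{thm:whp}
For every $d>1$ and $c>0$ there is a $\gamma$ such that $\Pr[G\ge\log_d\ln n+\gamma]\le n^{-c}$ for all $n\ge3$ and all $m$.
\end{theorem}

We use two standard inequalities. The first follows from Burkholder's square function inequality \cite{Bur73} and Minkowski's inequality: for $p\ge2$ there is a $C_p$ such that any martingale differences $D_u$ satisfy
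\begin{equation}\label{eq:burk}
\Big\|\sum_uD_u\Big\|_p^2\le C_p\sum_u\|D_u\|_p^2 .
\end{equation}
The second is the Chernoff bound. Suppose $Y$ counts how many of a sequence of events occur, and the conditional probability of the $u$'th event given the past is at most a constant $q_u$. If $\sum_uq_u\le\mu$, then for all $r>0$,
\begin{equation}\label{eq:chernoff}
\Pr[Y\ge r]\le(e\mu/r)^r .
\end{equation}

We first show that $\Phi_t$ is rarely large. The idea of controlling the increments of one potential by a second potential with a larger base is due to Los and Sauerwald \cite{LS22q}.

\begin{lemma}\label{lem:conc}
For every $c>0$ there is an admissible $\lambda$ such that $\Pr[\Phi_t>3]=O(n^{-c})$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $p=2c+4$, and choose $\lambda=1+\e$ so that $\lambda^p$, and hence $\lambda$, is admissible. Let $R_u$ be the maximum load minus the minimum load at time $u$. Theorem~\ref{thm:potential} with base $\lambda^p$ gives $\Ex[\lambda^{pR_u}]\le2n^2$. Ball $u$ changes fewer than $2n$ of the terms $\lambda^{x_i-x_j}$, each by at most $\lambda^{R_u}$. So $D_u=\Phi_{u+1}-\Ex[\Phi_{u+1}\mid\F_u]$ satisfies $|D_u|\le4\lambda^{R_u}/n$, and $\|D_u\|_p=O(n^{2/p-1})$.

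Put $\rho=1-\e\delta/n$. Theorem~\ref{thm:potential} says that $\Phi_{u+1}-2\le\rho(\Phi_u-2)+D_u$, and therefore
\[
\Phi_t-2\le M:=\sum_{u<t}\rho^{t-1-u}D_u .
\]
Since $\sum_{j\ge0}\rho^{2j}=O(n)$, \eqref{eq:burk} gives $\|M\|_p^2=O(n^{4/p-1})$. Thus $\Pr[M>1]\le\|M\|_p^p=O(n^{2-p/2})=O(n^{-c})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
Theorem~\ref{thm:main} handles bounded $n$, so assume $n$ is large. Take $\lambda$ from Lemma~\ref{lem:conc} with $c+2$ in place of $c$, and define $w_t$, $A$ and $J$ as before. Let $t_0=\max(0,m-\lceil n\ln^2n\rceil)$ and $I=\{t_0,\dots,m\}$. The event $\mathcal E$ that $\Phi_t\le3$ for all $t\in I$ fails with probability $o(n^{-c})$. Set
\[
\beta_j=(12A)^{-1/(d-1)}e^{-d^j},\qquad\sigma=\frac{\ln^2n}{n},\qquad b_j(t)=\max(\beta_j/w_t,\ \sigma).
\]
Then $\beta_{j+1}=12A\beta_j^d$, and $|I|\sigma^d\le n^{-(d-1)/2}/e\le1$ for large $n$. Let $k=\lceil m/n\rceil+\ell$, where $\ell\ge1$ is a constant integer with $3\lambda^{-\ell}\le\beta_0$. Let $\mathcal B_j$ be the event that $\nu_{k+j}(t)\le b_j(t)$ for all $t\in I$.

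On $\mathcal E$, \eqref{eq:nu} gives $\nu_k(t)\le3\lambda^{-\ell}w_t^{-d}$ for all $t\in I$, so $\mathcal B_0$ holds. Also $\nu_k(t_0)=0$ on $\mathcal E$, because either $t_0=0$ or $\nu_k(t_0)\le3\lambda^{-\ln^2n}<1/n$.

For $t\in I$, let $Y_j(t)$ count the balls $u$ with $t_0\le u<t$, $h_u>k+j$ and $\nu_{k+j}(u)\le b_j(u)$. By \eqref{eq:rule}, the bound \eqref{eq:chernoff} applies to $Y_j(t)$ with $q_u=b_j(u)^d$. On $\mathcal E\cap\mathcal B_j$, $Y_j(t)$ counts every ball above level $k+j$ at time $t$, so $n\nu_{k+j+1}(t)\le Y_j(t)$. Put $r=nb_{j+1}(t)\ge\ln^2n$. Since $w_u\ge w_t$ for $u<t$, \eqref{eq:A} yields
\[
\sum_{t_0\le u<t}b_j(u)^d\le\frac{nA\beta_j^d}{w_t}+|I|\sigma^d\le\frac r{12}+1\le\frac r6 .
\]
Hence $\Pr[Y_j(t)\ge r]\le(e/6)^r\le2^{-\ln^2n}$. A union bound over $t\in I$ and $j<J$ gives $\Pr[\mathcal E\setminus\mathcal B_J]=o(n^{-c})$.

Finally, $A>1$ implies $\beta_J\le1/n$, so $b_J(u)=\sigma$ for all $u$. Apply \eqref{eq:chernoff} with $\mu=|I|\sigma^d$ and the constant $s=\lceil2(c+1)/(d-1)\rceil$ to get $\Pr[Y_J(m)\ge s]\le n^{-c-1}$. So with probability $1-o(n^{-c})$, fewer than $s$ balls lie above level $k+J$. In that case $G<\log_d\ln n+\ell+s+2$.
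\end{proof}

\subsection{Bounded Weights}

Now let ball $t$ have a weight $W_t$, fixed in advance, and let the load of a bin be the total weight in it. The gap is the maximum load minus the average load.

\begin{theorem}
For any number of balls with any weights in $[1,K]$, we have $\Pr[G\ge K\log_d\ln n+y]\le Ce^{-ay}$ for all $y\ge0$, where $a,C>0$ depend only on $d$ and $K$.
\end{theorem}

\begin{proof}
Choose $\lambda$ so that $\lambda^K$ is admissible, and let $T_t=W_0+\dots+W_{t-1}$. Ball $t$ multiplies the terms of $\Phi_t$ that it changes by $(1+\e)^{\pm1}$, where $\e=\lambda^{W_t}-1\le\delta/d$. The calculation in Appendix~\ref{sec:potential} applies to step $t$ with this $\e$, so $\Ex[\Phi_t]\le2$. Inequality \eqref{eq:nu} holds for real $k$, with $T_t$ in place of $t$ in the exponent. Use the scores $w_t=\lambda^{(T_m-T_t)/(dn)}$. They satisfy \eqref{eq:A} because $T_m-T_t\ge m-t$.

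For real $k\ge0$, let $nZ_k$ be the total score of the balls that join a bin whose load is already at least $k$. The latest ball in any bin of load at least $k+K$ is counted in $Z_k$. So the proof of Lemma~\ref{lem:step} gives
\[
\Ex[Z_k]\le2A\lambda^{T_m/n-k},\qquad\Ex\big[Z_{k+K}\ind\{Z_k\le z\}\big]\le Az^d .
\]
Run the proof of Theorem~\ref{thm:main} on the levels $k+jK$, with $k=T_m/n+\ell$. With probability $1-O(\theta^{d-1})$ we get $Z_{k+JK}\le1/n$. Then no ball is counted in $Z_{k+JK}$, and every load is below $k+(J+1)K$.
\end{proof}

By conditioning on the weights, the theorem also covers random weights chosen independently of the sampled bins. For weights uniform in $\{1,2\}$, an example considered in \cite{TW14}, it gives $\Ex[G]\le2\log_d\ln n+O(1)$. This holds for every $m$, including the range below $n\log n$ that their argument leaves open.

\section{Discussion}

The $\log\log\log n$ term in \cite{TW14} comes from treating the last $nL$ balls alike. Each layer then loses a factor $L$, so the induction has to start $\Theta(\log L)$ levels above the average. With scores, that factor becomes the constant $A$, and no preliminary bound on the gap is needed. The usual separate treatment of the top layers also disappears. It is needed because Chernoff bounds stop being useful once only about $\log n$ bins remain, whereas Markov's inequality works all the way down to one bin.

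\medskip

We have not tried to optimize the constants, and those that come from Theorem~\ref{thm:potential} are poor. We also have not treated two further settings sketched in \cite{TW14}, namely unbounded weights and V\"ocking's Left$[d]$ process \cite{Voc03}.

\appendix
\section{The Potential Bound}\label{sec:potential}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Condition on $\F_t$, write $\Phi=\Phi_t$, and number the bins so that $x_1\ge\dots\ge x_n$. The next ball joins bin $i$ with probability $p_i=(i/n)^d-((i-1)/n)^d$. Thus $np_i$ is the average of $f(s)=d\,s^{d-1}$ over $[\frac{i-1}n,\frac in]$, and $p_1\le\dots\le p_n\le d/n$. As in \cite{PTW15}, we compare the heaviest quarter of the bins with the lightest quarter. Let $H$ be the first $\lceil n/4\rceil$ indices and $L$ the last $\lceil n/4\rceil$. For $i\in H$ and $j\in L$ we have $j-i\ge(n-1)/2\ge n/4$. Since $f$ is continuous and strictly increasing on $[0,1]$, there is a $\delta\in(0,1)$, depending only on $d$, such that
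\begin{equation}\label{eq:bias}
p_j-p_i\ge32\delta/n\qquad\text{for all }i\in H,\ j\in L .
\end{equation}

Let $r_{ij}=\lambda^{x_i-x_j}$. For $i\ne j$, this term is multiplied by $1+\e$ with probability $p_i$, is multiplied by $1/(1+\e)\le1-\e+\e^2$ with probability $p_j$, and is otherwise unchanged. Its expected change is therefore at most $r_{ij}\big(\e(p_i-p_j)+\e^2d/n\big)$. This bound is trivially true for $i=j$ as well. Summing, and pairing $(i,j)$ with $(j,i)$, we obtain
\begin{equation}\label{eq:drift}
\Ex[\Phi_{t+1}-\Phi\mid\F_t]\le\frac{\e^2d}{n}\,\Phi-\frac{\e}{n^2}\sum_{i<j}(p_j-p_i)(r_{ij}-r_{ji}).
\end{equation}

Every term of the last sum is nonnegative, so we may keep only the pairs in $H\times L$, of which there are at least $n^2/16$. On these pairs $r_{ji}\le1$. The average of $r_{ij}=\lambda^{x_i}\lambda^{-x_j}$ over them is at least $\Phi$, because $H$ carries the largest values of $\lambda^{x_i}$ and $L$ carries the largest values of $\lambda^{-x_j}$. Also $\Phi\ge1$, because $r_{ij}+r_{ji}\ge2$. By \eqref{eq:bias}, the sum in \eqref{eq:drift} is thus at least $2\delta n(\Phi-1)$. Using $\e d\le\delta$, we conclude that
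\[
\Ex[\Phi_{t+1}-\Phi\mid\F_t]\le\frac{\e\delta}{n}\,\Phi-\frac{2\e\delta}{n}(\Phi-1)=-\frac{\e\delta}{n}(\Phi-2).\qedhere
\]
\end{proof}

\end{document}
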